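\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\smallbreak\noindent{\bf Proof.~}}
              {\unskip\nobreak\hfill$\square$\par\medbreak}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\cT{\mathcal{T}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fz{\mathfrak{z}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title{On free products of groups\\defined by finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that neither the class of automaton groups nor the class of
self-similar groups is closed under free products.  In particular, no finite
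automaton defines $\bZ^2*\bZ$.  The free product of two torsion-free
one-ended groups is an automaton group if and only if both factors are
defined by bi-reversible automata.  Furthermore, every torsion-free
non-elementary hyperbolic automaton group is defined by a bi-reversible
automaton, which rules out closed orientable surface groups of genus at
least $2$.
\end{abstract}

\section{Introduction}\label{main}

Each state of an invertible Mealy automaton $A$ over a finite alphabet $X$
gives an automorphism of the rooted tree $X^*$ of finite words.  The group
$G(A)$ generated by all these automorphisms is said to be defined by $A$.  An
abstract group is called {\em self-similar\/} if it is isomorphic to some
$G(A)$, and an {\em automaton group\/} if $A$ can be chosen to have finitely
many states.  The alphabet is arbitrary and no transitivity is assumed.  If
$A$ can be chosen finite and bi-reversible in the sense of \cite{MNS}, we
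call the group {\em bi-reversible}.  For background the reader may consult
\cite{N}.

The subject of this paper is the behavior of these classes under free
products.  Embedding a free product into an automaton group is well
understood.  Gupta, Gupta, and Oliynyk \cite{GGO} gave a construction for
finite factors, and Fedorova and Oliynyk \cite{FO} for all factors that
themselves embed into automaton groups.  It is much harder to obtain a free
product as the whole group $G(A)$.  Glasner and Mozes \cite{GM} were the
first to do so for non-Abelian free groups.  M.~Vorobets and Y.~Vorobets
\cite{VV1}, \cite{VV} proved that the Aleshin automaton, a series of automata
derived from it, and their disjoint unions define free groups.  Free products
of groups of order $2$ were obtained by Muntyan and Savchuk (see \cite{N})
and in \cite{VV}, \cite{SVV}, \cite{SV}.

For free products in the category of semigroups, the work of Brough and Cain
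has led to a very general statement.

\begin{theorem}[\cite{BWW}]\label{main1}
The free product of two automaton (resp.\ self-similar) semigroups is an
automaton (resp.\ self-similar) semigroup provided that there is a
homomorphism from one of them to the other.
\end{theorem}

Macalister Brough, W\"achter, and Welker \cite[Section 1]{BWW} state as an
open question whether the free product of two automaton groups is an
automaton group, and whether the free product of two self-similar groups is
self-similar (see also the survey \cite{RW}).  We answer both questions in
the negative.  Recall that $\bZ^n$ is an automaton group for every $n\ge1$.

\begin{theorem}\label{main2}
If $n\ge2$ and $F$ is a nontrivial free group of finite rank, then $\bZ^n*F$
is not an automaton group.
\end{theorem}

\begin{theorem}\label{main3}
There exists a torsion-free nilpotent automaton group $G$ such that $G*\bZ$
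is not self-similar.
\end{theorem}

The automata in \cite{GM}, \cite{VV1}, \cite{VV}, \cite{SVV}, and \cite{SV}
are all bi-reversible.  D'Angeli and Rodaro \cite{DR} looked for other
automata defining free groups, and obtained examples by enlarging the
alphabet.  The next theorem, on which Theorem \ref{main2} depends, shows that
there is no other way.  An automaton is called {\em minimal\/} if distinct
states give distinct transformations.

\begin{theorem}\label{main4}
Let $A$ be a minimal finite invertible automaton over $X$.  Suppose that
$G(A)$ is torsion-free and is either a free product of two nontrivial groups
or a non-elementary hyperbolic group.  Then there is a $G(A)$-invariant set
$X_0\subset X$ such that the restriction of $A$ to the alphabet $X_0$ is
bi-reversible and $G(A)$ acts faithfully on $X_0^*$.  In particular, if
$G(A)$ is transitive on $X$, then $A$ is bi-reversible.
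\end{theorem}

Kapovich \cite{K} constructed faithful self-similar actions of arithmetic
lattices and asked whether such an action is ever given by a finite
automaton.  Francoeur \cite[Proposition C]{F} showed that cocompact lattices
in connected center-free simple Lie groups of real rank one, among other
groups, are not bi-reversible.  These lattices are hyperbolic.  Hence Theorem
\ref{main4} settles Kapovich's question for the torsion-free ones, and does
so for all self-similar actions at once.

\begin{corollary}\label{main5}
A torsion-free cocompact lattice in a connected center-free simple Lie group
of real rank one is not an automaton group.  In particular, the fundamental
group of a closed orientable surface of genus at least $2$ is not an
automaton group.
\end{corollary}

For bi-reversible groups the answer is positive, at least in the absence of
torsion.

\begin{theorem}\label{main6}
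Suppose each of the groups $G_1,\dots,G_m$ is either torsion-free and
bi-reversible, or finite of order at least $3$.  Then $G_1*\dots*G_m$ is
bi-reversible.
\end{theorem}

In the case of two one-ended factors we arrive at an exact criterion.

\begin{theorem}\label{main7}
Let $G$ and $H$ be finitely generated, torsion-free, one-ended groups.  Then
$G*H$ is an automaton group if and only if $G$ and $H$ are bi-reversible.
\end{theorem}

For instance, $G*G$ is an automaton group if $G$ is the direct square of the
free group of rank $3$, since direct products of bi-reversible groups are
bi-reversible.  It is not an automaton group if $G$ is the integral
Heisenberg group or the Baumslag--Solitar group $BS(1,2)$, since cyclic
subgroups of bi-reversible groups are undistorted \cite[Theorem D]{F}.  We
make no claim about the question of \cite{BWW} in the category of semigroups.

Our proofs follow the dual automaton approach of \cite{VV}.  The dual
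automaton acts on words in the generators, it has finite orbits, and it takes
relations to relations.  In \cite{VV} freeness is deduced from the fact that
the orbits are as large as possible: each consists of all reduced words with
a given marked pattern.  We carry this argument over to syllables in a free
product and obtain Theorem \ref{main6}.  For the negative results we use the
same principle in the opposite direction.  If the dual action is too
constrained, then a whole orbit stays in the stabilizer of the first level,
and this produces a relation.

Section \ref{auto} sets up the dual action on an abstract group.  Section
\ref{free} contains the proof of Theorem \ref{main6} (Theorem \ref{free4}).
In Section \ref{path} we collect the necessary facts on free products and
hyperbolic groups.  They are used in Section \ref{rev} to prove Theorem
\ref{main4} (Theorem \ref{rev5}).  Theorems \ref{main2} and \ref{main7} are
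derived in Section \ref{fac} (Theorems \ref{fac1} and \ref{fac4}).  Section
\ref{nil}, which depends only on Section \ref{auto}, is devoted to Theorem
\ref{main3} (Proposition \ref{nil1} and Theorem \ref{nil3}).

\section{Automata}\label{auto}

It is convenient to take all elements of a group as states.  By an {\em
automaton on a group\/} $\Ga$ over a finite alphabet $X$ we mean a right
action $(x,g)\mapsto x\cdot g$ of $\Ga$ on $X$ (the output function) together
with a map $(x,g)\mapsto g|_x\in\Ga$ (the transition function) such that
\begin{equation}\label{eq1}
(gh)|_x=g|_x\,h|_{x\cdot g}.
\end{equation}
This is the same as a homomorphism from $\Ga$ to the wreath product
$\Ga\wr\Sym(X)$.  Both functions extend to words by the rules
$(xv)\cdot g=(x\cdot g)(v\cdot g|_x)$ and $g|_{xv}=(g|_x)|_v$.  We get an
action of $\Ga$ on $X^*$, and \eqref{eq1} holds for words as well as letters.
The elements $g|_v$ are the {\em sections\/} of $g$.

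The automaton is {\em faithful\/} if the action on $X^*$ is faithful.  It is
{\em of finite type\/} if $\Ga$ has a finite generating set $Q$ closed under
taking sections.  Since $g^{-1}|_x=(g|_{x\cdot g^{-1}})^{-1}$, we may assume
that $Q=Q^{-1}$ and $1\in Q$.  A group is self-similar exactly when it
carries a faithful automaton, and it is an automaton group exactly when it
carries a faithful automaton of finite type.

For $v\in X^*$ the {\em dual map\/} $D_v:\Ga\to\Ga$ is given by
$D_v(g)=g|_v$.  These maps fix $1$ and form a semigroup, as $D_{uv}=D_vD_u$.
Let $\Ga_v$ be the stabilizer of $v$, let $\Ga_X=\bigcap_{x\in X}\Ga_x$, and
let $T_g$ be the left translation of $\Ga$ by $g$.  By \eqref{eq1}, the
restriction of $D_v$ to $\Ga_v$ is a homomorphism, and
\begin{align}
D_vT_g&=T_{g|_v}D_{v\cdot g},\label{eq2}\\
D_v(ghg^{-1})&=g|_v\,D_{v\cdot g}(h)\,(g|_v)^{-1}
\qquad\mbox{for }h\in\Ga_{v\cdot g}.\label{eq3}
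\end{align}
The following lemma is immediate by induction on the length of a word
(compare \cite[Corollary 2.5]{VV}).

\begin{lemma}\label{auto1}
The kernel of the action on $X^*$ is mapped into itself by all dual maps.
Conversely, any subset of $\Ga_X$ that is mapped into itself by all $D_x$,
$x\in X$, lies in this kernel.
\end{lemma}

Suppose the automaton is of finite type.  Let $|g|$ be the word length with
respect to $Q$ and $d(g,h)=|g^{-1}h|$.  We write $B(g,r)$ for the closed ball
and $B_r$ for $B(1,r)$.  By \eqref{eq1}, dual maps do not increase distances.
In particular, they map each finite set $B_r$ into itself.  So if $D_x$ is
injective, then it permutes each $B_r$, is bijective, and preserves lengths.
We call an automaton of finite type {\em bi-reversible\/} if all $D_x$ are
bijective.  In this case the group generated by the dual maps has finite
orbits, which coincide with the orbits of the semigroup.  We call them {\em
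dual orbits}.

\begin{lemma}\label{auto2}
A group is bi-reversible if and only if it carries a faithful bi-reversible
automaton.  In such an automaton, any finite set of states closed under
taking sections forms a bi-reversible Mealy automaton.
\end{lemma}

\begin{proof}
A finite invertible Mealy automaton is bi-reversible if and only if both it
and its inverse are reversible, that is, every letter permutes their states
\cite[Lemmas 2.3 and 2.6]{VV}.  If this holds, then every letter permutes the
words of a given length in the states and their inverses.  Hence each $D_x$
maps every ball $B_r$ onto itself and is bijective.  Conversely, an injective
$D_x$ permutes any finite set closed under taking sections, as well as the
set of its inverses.
\end{proof}

\section{Free products of bi-reversible groups}\label{free}

A faithful bi-reversible automaton on a group will be called {\em mobile\/}
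if no element other than $1$ is fixed by all dual maps.

\begin{lemma}\label{free1}
(i) Every faithful bi-reversible automaton on a torsion-free group is mobile.

(ii) Every finite group of order at least $3$ carries a mobile automaton.

(iii) In a mobile automaton over $X$, every dual orbit other than $\{1\}$
contains two elements that induce different permutations of $X$.
\end{lemma}

\begin{proof}
If all elements of a dual orbit induce the same permutation of $X$, then each
of them acts on $X^*$ by applying this permutation to every letter.  By
faithfulness the orbit consists of a single element, of finite order.  This
proves (i) and (iii).

Given a finite group $G$, let $X$ be the disjoint union of $G$ and the set of
permutations of $G$ that fix $1$.  For a letter $x\in G$ put $x\cdot g=xg$
and $g|_x=g$.  For a permutation $\sigma$ put $g|_\sigma=\sigma(g)$ and
$\sigma\cdot g=T_{\sigma(g)}^{-1}\sigma T_g$.  This is a faithful
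bi-reversible automaton in which $G\setminus\{1\}$ is one dual orbit.  Hence
(ii) holds.
\end{proof}

Fix mobile automata on groups $G$ and $H$, over alphabets $X$ and $Y$.  Let
$g\mapsto\bar g$ and $h\mapsto\bar h$ be the induced homomorphisms onto
finite groups $\bar G\subset\Sym(X)$ and $\bar H\subset\Sym(Y)$.  We define
an automaton on $G*H$ over the alphabet
$$
Z=(X\times\bar H)\sqcup(Y\times\bar G).
$$
For $g\in G$, $h\in H$, $x\in X$, and $\eta\in\bar H$ let
$$
\begin{array}{lll}
(x,1)\cdot g=(x\cdot g,1), & g|_{(x,1)}=g|_x, & \\[2pt]
(x,\eta)\cdot g=(x,\eta), & g|_{(x,\eta)}=g & \mbox{if }\eta\ne1,\\[2pt]
(x,\eta)\cdot h=(x,\eta\bar h), & h|_{(x,\eta)}=h. &
\end{array}
$$
On $Y\times\bar G$ we use the same rules with the roles of $G$ and $H$
exchanged.  The rules give automata on $G$ and on $H$ over $Z$, hence
homomorphisms of both groups to $(G*H)\wr\Sym(Z)$, hence an automaton on
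$G*H$.

Every element of $G*H$ has a normal form $s_1\dots s_n$, in which the
syllables $s_i$ are nontrivial and are taken alternately from $G$ and $H$.
Adapting the term from \cite{VV}, we define its {\em marked pattern\/} to be
$(O_1,\dots,O_n)$, where $O_i$ is the dual orbit of $s_i$ for the original
automaton on $G$ or $H$.  A dual map $D_z$, $z\in Z$, replaces each syllable
by its image under a permutation of $O_i$, and this permutation depends only
on $z$ and the preceding syllables.  Therefore $D_z$ permutes the finite set
of elements with a given marked pattern.  It follows that our automaton is of
finite type and bi-reversible.

\begin{lemma}\label{free2}
Let $(O_1,\dots,O_n)$ be a marked pattern with $n\ge1$ and $O_n\subset G$.
Then there exist $\eta\in\bar H$ and an element $\xi$ with marked pattern
$(O_1,\dots,O_{n-1})$ such that for all $x\in X$ and $g\in G$,
$$
D_{(x,\eta)}(\xi g)=\xi\,g|_x,\qquad (x,\eta)\cdot\xi g=(x\cdot g,1).
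$$
\end{lemma}

\begin{proof}
The orbits $O_{n-1},O_{n-3},\dots$ lie in $H$.  We choose syllables
$s_{n-1},s_{n-3},\dots$ in them, in this order, so that all products
$\bar s_j\bar s_{j+2}\dots\bar s_{n-1}$ differ from $1$.  At each step only
one value of $\bar s_j$ is forbidden, so Lemma \ref{free1}(iii) makes the
choice possible.  The remaining syllables of $\xi=s_1\dots s_{n-1}$ are
chosen arbitrarily in their orbits.  Let $\eta$ be the inverse of the longest
of the above products ($\eta=1$ if $n=1$).

Apply the syllables of $\xi$ one after another to the letter $(x,\eta)$.
When a syllable $s_{j-1}\in G$ is applied, the second coordinate equals
$(\bar s_j\bar s_{j+2}\dots\bar s_{n-1})^{-1}\ne1$.  Thus the first
coordinate never moves and every syllable is its own section.  We obtain
$\xi|_{(x,\eta)}=\xi$ and $(x,\eta)\cdot\xi=(x,1)$, which gives both
formulas.
\end{proof}

\begin{proposition}\label{free3}
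Two elements of $G*H$ are in the same dual orbit if and only if they have the
same marked pattern.
\end{proposition}

\begin{proof}
We already know that marked patterns are preserved.  For the converse we use
induction on the length $n$ of the pattern, the case $n=0$ being trivial.  By
symmetry we may assume that $O_n\subset G$.  Take $\xi$ from Lemma
\ref{free2}.  By the first formula of the lemma, the set $\xi O_n$ lies in
one dual orbit.  Any element with marked pattern $(O_1,\dots,O_n)$ can be
written as $\xi'g$, where $g\in O_n$ and $\xi'$ has the same marked pattern
as $\xi$.  By the inductive assumption $D_v(\xi')=\xi$ for some $v\in Z^*$.
Then $D_v(\xi'g)\in\xi O_n$ due to \eqref{eq1}.
\end{proof}

\begin{theorem}\label{free4}
If $G$ and $H$ carry mobile automata, then so does $G*H$.
\end{theorem}

\begin{proof}
Consider a nonempty marked pattern, say with $O_n\subset G$.  By Lemma
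\ref{free1}(iii), some $g\in O_n$ moves a letter $x\in X$.  Then the element
$\xi g$ of Lemma \ref{free2} moves the letter $(x,\eta)$.  By Proposition
\ref{free3} and Lemma \ref{auto1}, no element with this marked pattern acts
trivially on $Z^*$.  So the automaton is faithful.  It is mobile because at
least two elements share each nonempty marked pattern.
\end{proof}

Theorem \ref{main6} follows by induction from Theorem \ref{free4} and Lemmas
\ref{auto2} and \ref{free1}.

\section{Free products and hyperbolic groups}\label{path}

In this section and the next one, $\Ga$ is a finitely generated torsion-free
group that is either a free product $G*H$ of nontrivial groups or a
non-elementary hyperbolic group.  We fix an arbitrary finite generating set
$Q=Q^{-1}$ containing $1$ and use its word metric.

\begin{lemma}\label{path1}
Let $N$ be a normal subgroup of $\Ga$.  Then the intersection of finitely
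many nontrivial normal subgroups of $N$ is nontrivial.
\end{lemma}

\begin{proof}
Every nontrivial element of $\Ga$ lies in a proper malnormal subgroup, that
is, a subgroup $E\ne\Ga$ with $E\cap gEg^{-1}=1$ for $g\notin E$.  In a
hyperbolic group one takes the maximal cyclic subgroup containing the
element.  In a free product one takes a conjugate of a factor or the
stabilizer of the axis of the element in the Bass--Serre tree.

Suppose $N_1,N_2\ne1$ are normal in $N$ and $N_1\cap N_2=1$.  Then they
commute elementwise.  Take $E$ containing a nontrivial element of $N_1$.
Malnormality yields successively $N_2\subset E$, $N\subset E$, and
$\Ga\subset E$, a contradiction.
\end{proof}

A {\em path\/} is a sequence $p_0,\dots,p_n$ in $\Ga$ with
$d(p_i,p_{i+1})\le1$.  It is a {\em $k$-path\/} if $n\le d(p_0,p_n)+k$.  Thus
$0$-paths are geodesics, and subpaths of $k$-paths are $k$-paths.  The
elements $p_i^{-1}p_j$, $i\le j$, are the {\em increments\/} of the path.

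\begin{lemma}\label{path2}
If $\Ga=G*H$, then there is $l$ with the following property.  Suppose the
normal form of $p$ begins with a syllable from one of the factors and that of
$p'$ does not begin with a syllable from this factor.  Then every path
between $p$ and $p'$ meets $B_l$.
\end{lemma}

\begin{proof}
Let $l$ bound the lengths of all initial parts $s_1\dots s_j$ of the normal
forms of elements of $Q$.  It suffices to consider $p'=pq$, where
$q=s_1\dots s_m\in Q$.  Multiplying a nontrivial element on the right by one
syllable either gives $1$ or keeps the first syllable in the same factor.
Hence $ps_1\dots s_j=1$ for some $j$, and $|p|\le l$.
\end{proof}

The remaining lemmas of this section are variants of known results: Yang's
extension lemma, purely exponential growth, and the scarcity of barrier-free
elements (see \cite{Y}, and \cite{C} for the growth of hyperbolic groups).
We prove them in the form we need.

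\begin{lemma}\label{path3}
There is a nondecreasing function $C(k)$ such that the following holds.

(i) Every subgroup $N$ of finite index contains a finite set $\Phi$ with this
property: for any $g,h\in\Ga$ there is $a\in\Phi$ such that, for all $k$,
every $k$-path from $1$ to $gah$ has points $p_i\in B(g,C(k))$ and
$p_j\in B(ga,C(k))$ with $i\le j$.

(ii) For any $r$ there are $z_1,z_2,z_3\in\Ga$ such that every $k$-path from
$B(z_i,r)$ to $B(z_j,r)$, $i\ne j$, meets $B_{C(k)}$.
\end{lemma}

\begin{proof}
First let $\Ga=G*H$.  For (i), pick nontrivial $\alpha\in G\cap N$ and
$\beta\in H\cap N$, and put $\Phi=\{\alpha,\beta,\alpha\beta,\beta\alpha\}$.
Choose $a\in\Phi$ so that the normal form of $gah$ is the concatenation of
the three normal forms.  By Lemma \ref{path2}, translated by $ga$, a path
from $1$ to $gah$ has a point $p_j\in B(ga,l)$.  Likewise the path
$p_0,\dots,p_j$, continued by a geodesic to $ga$, meets $B(g,l)$.  So
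$p_i\in B(g,2l)$ for some $i\le j$.

For (ii), fix nontrivial $\alpha\in G$ and $\beta\in H$ once and for all.
Let $z_1=(\alpha\beta)^n$, $z_2=(\beta\alpha)^n$, and
$z_3=\alpha(\alpha\beta)^n$.  Any path between two of these points meets
$B_l\cup B(\alpha,l)$.  For large $n$ the balls $B(z_i,r)$ miss this set, so
any path between two of the balls meets it too.

Now let $\Ga$ be hyperbolic.  Write $(p|q)_z$ for the Gromov product and
$(p|q)$ for $(p|q)_1$.  There is $\delta$ such that
$(p|q)\ge\min\{(p|z),(z|q)\}-\delta$ for all $p,q,z$.  By stability of
quasi-geodesics, the distance from $z$ to a $k$-path joining $p$ and $q$ is
bounded in terms of $k$ and $(p|q)_z$.  Choose $u_1,u_2,u_3\in\Ga$ whose six
fixed points at infinity are distinct.  There is $m$ such that
$(u_i^n|u_j^n)\le m$ for all $i\ne j$ and $n\in\bZ$.

For (i), let $\Phi=\{u_1^n,u_2^n,u_3^n\}$, where $n$ is such that these
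elements lie in $N$ and are longer than $2m+3\delta$.  Each of the
inequalities $(g^{-1}|a)\le m+\delta$ and $(a^{-1}|h)\le m+\delta$ fails for
at most one $a\in\Phi$.  Choose $a$ satisfying both.  As
$(a^{-1}|(ga)^{-1})=|a|-(g^{-1}|a)>m+2\delta$, we get
$(1|gah)_{ga}=((ga)^{-1}|h)\le m+2\delta$.  Hence a $k$-path from $1$ to
$gah$ has a point $p_j$ within distance $C'$ of $ga$, where $C'$ depends only
on $k$.  Further, $(1|p_j)_g\le(g^{-1}|a)+C'$, so the subpath
$p_0,\dots,p_j$ passes at a bounded distance from $g$.

For (ii), let $z_i=u_i^n$ with $|z_i|>r+m+2\delta$.  If $p\in B(z_i,r)$ then
$(p|z_i)>m+2\delta$.  It follows that $(p|q)\le m+2\delta$ for
$p\in B(z_i,r)$ and $q\in B(z_j,r)$, $i\ne j$.
\end{proof}

It is essential that $C(k)$ depends neither on $N$ nor on $r$.  An element
$a$ as in (i) will be called a {\em link\/} for the pair $(g,h)$.  Applying
(i) to a geodesic, we see that
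\begin{equation}\label{eq4}
|gah|\ge|g|+|a|+|h|-4C(0).
\end{equation}
In the next two proofs $\Phi$ is the set given by (i) for $N=\Ga$, and $\rho$
is the largest length of its elements.

\begin{lemma}\label{path4}
There are $\la>1$ and $c$ such that $\la^n\le\#B_n\le c\la^n$ for all
$n\ge0$.
\end{lemma}

\begin{proof}
The sequence $\#B_n$ is submultiplicative, so $\#B_n\ge\la^n$, where
$\la=\lim(\#B_n)^{1/n}$.  We have $\la>1$ as $\Ga$ contains a non-Abelian
free group.  Let $s_m$ be the number of elements of length $m$.  Send each
pair $(g,h)$ with $|g|=m$ and $|h|\le n$ to $gah\in B_{m+n+\rho}$, where $a$
is a link.  Given the image, $g$ has length $m$ and lies within $C(0)$ of a
fixed geodesic starting at $1$.  So the fibers of this map have uniformly
bounded size.  Therefore $s_m\,\#B_n\le c'\,\#B_{m+n}$ for a constant $c'$.
Iterating, we get $\#B_{jm}\ge(s_m/c')^j$ for all $j$, whence
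$s_m\le c'\la^m$.  It remains to sum over $m\le n$.
\end{proof}

\begin{lemma}\label{path5}
Let $Y,W\subset\Ga$ and $k\ge0$.  Suppose that
$\inf_n\la^{-n}\#(Y\cap B_n)>0$ and that each $y\in Y$ is reached from $1$ by
a $k$-path all of whose increments lie in $W$.  Then $\Ga=B_rWB_r$ for some
$r$.
\end{lemma}

\begin{proof}
Put $k_1=k+2C(0)$, $C_1=C(k_1)$, and $r=C_1+C(k_1+2C_1)$.  Assume that there
is $w\notin B_rWB_r$.  To each pair $(y,h)\in Y\times\Ga$ we assign the
element $z=yawa'h$, where $a'$ is a link for $(w,h)$ and $a$ is a link for
$(y,wa'h)$.

Any $k_1$-path from $1$ to $z$ has a point $p_i\in B(ya,C_1)$.  A geodesic
from $ya$ to $p_i$ followed by the rest of the path is a $(k_1+2C_1)$-path
from $ya$ to $z$, so it comes within $C(k_1+2C_1)$ of $yaw$.  Hence
$p_j\in B(yaw,r)$ for some $j\ge i$.  Then $w\in B_r\,p_i^{-1}p_j\,B_r$, and
consequently $p_i^{-1}p_j\notin W$.  Note that $j\le|y|+R$, where
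$R=\rho+|w|+r+k_1$.

Suppose the same $z$ is assigned to $(y',h')$.  A geodesic from $1$ to $z$
meets $B(y',C(0))$.  So the given $k$-path from $1$ to $y'$, followed by a
geodesic to $z$, is a $k_1$-path.  Its increments $p_i^{-1}p_j$ with
$j\le|y'|$ lie in $W$.  By the previous paragraph, $|y'|<|y|+R$.  By
symmetry, $|y|<|y'|+R$.

Thus $z$ determines $|y|$ up to $R$, and $y$ lies within $C(0)$ of a fixed
geodesic from $1$ to $z$.  Once $y$ is known, there are at most $(\#\Phi)^2$
choices for $h$.  So our assignment has fibers of uniformly bounded size.
Pairs with $|y|+|h|\le n$ are sent into $B_{n+|w|+2\rho}$.  By Lemma
\ref{path4}, the sum $\sum_{y\in Y\cap B_n}\la^{n-|y|}$ is at most a constant
multiple of $\la^n$.  Hence $\sum_{y\in Y}\la^{-|y|}<\infty$.  By dominated
convergence, $\la^{-n}\#(Y\cap B_n)\to0$, which contradicts the hypothesis.
\end{proof}

\section{Reduction to bi-reversible automata}\label{rev}

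We keep the notation of Section \ref{path}.  Suppose that $\Ga$ carries a
faithful automaton of finite type over $X$ and that $Q$ is closed under
taking sections.  Let $X_0$ be the set of letters $x$ for which the
homomorphism $D_x:\Ga_x\to\Ga$ is injective.  By \eqref{eq3}, this set is
$\Ga$-invariant.

Our first step extends an argument of Kapovich \cite{K}, who intersected the
conjugates of the kernel of a single virtual endomorphism.

\begin{lemma}\label{rev1}
The group $\Ga$ acts faithfully on $X_0^*$.  In particular, $X_0$ is not
empty.
\end{lemma}

\begin{proof}
Assume that the kernel $N$ of this action is nontrivial.  For $x\in X_0$ the
map $D_x$ restricts to an injective endomorphism of $N$.  It maps each finite
set $N\cap B_n$ into itself, so it permutes these sets and is an automorphism
of $N$.  Let
$$
M=\{g\in N\cap\Ga_X\mid g|_x=1\mbox{ for all }x\in X\setminus X_0\}.
$$
By \eqref{eq3}, $M$ is normal in $\Ga$.  It is the intersection of
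$N\cap\Ga_X$ and the kernels of the maps $D_x:\Ga_X\to\Ga$, $x\notin X_0$.
These normal subgroups of $\Ga_X$ are nontrivial, since $\Ga$ is torsion-free
and $\Ga_X$ has finite index.  Lemma \ref{path1} shows that $M\ne1$.

Choose $n$ so that $B_n$ contains a nontrivial element of $M$.  Let $P$ be
the intersection of the normal closures in $N$ of all nontrivial elements of
$N\cap B_n$.  Then $P\subset M$, and $P\ne1$ by Lemma \ref{path1}.  For
$x\in X_0$ the automorphism $D_x$ permutes these normal closures, so
$D_x(P)=P$.  For $x\notin X_0$ we have $D_x(P)=1$.  By Lemma \ref{auto1}, $P$
acts trivially on $X^*$, a contradiction.
\end{proof}

For the rest of the section we put $k=8C(0)$ and $C=C(k)$.

\begin{lemma}\label{rev2}
For all $v\in X_0^*$ and $g,h\in\Ga$,
$$
d(g,h)-k\le d(D_v(g),D_v(h))\le d(g,h).
$$
In particular, $D_v$ takes geodesics to $k$-paths.
\end{lemma}

\begin{proof}
Let $\Omega=\{u_1,\dots,u_s\}$ be the $\Ga$-orbit of $v$.  For $u\in\Omega$
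put $\Delta(g,u)=|g|-|D_u(g)|\ge0$.  In view of \eqref{eq2}, we have to show
that $\Delta\le k$.

The map $D_v$ is injective on $\Ga_v$, being a composition of injective
homomorphisms there.  Hence it is injective on each coset $\Ga_vg$, and it is
at most $s$-to-one on $\Ga$.  Therefore at most $sc\la^{n-j}$ elements
$g\in B_n$ satisfy $\Delta(g,v)\ge j$.  Fix $j$ with $sc\la^{-j}\le1/2$, and
let $Y=\{g\mid\Delta(g,v)<j\}$.  Then $\#(Y\cap B_n)\ge\la^n/2$.

If $g=g_1g_2g_3$ and $|g|=|g_1|+|g_2|+|g_3|$, then
$\Delta(g_2,v\cdot g_1)\le\Delta(g,v)$ by \eqref{eq1}.  So all increments of
geodesics from $1$ to $Y$ lie in the set
$W=\{g\mid\min_{u\in\Omega}\Delta(g,u)<j\}$.  By Lemma \ref{path5},
$\Ga=B_rWB_r$ for some $r$.  With $J=j+4r$ this implies that
\begin{equation}\label{eq5}
\min_{u\in\Omega}\Delta(g,u)<J\qquad\mbox{for all }g\in\Ga.
\end{equation}

Now apply Lemma \ref{path3}(i) to the pointwise stabilizer of $\Omega$.  If
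$a$ is a link for $(g,h)$ in this subgroup, then \eqref{eq1} and \eqref{eq4}
give
\begin{equation}\label{eq6}
\Delta(gah,u)\ge\Delta(g,u)+\Delta(h,u\cdot g)-k/2
\qquad\mbox{for all }u\in\Omega.
\end{equation}
Let $m(u)=\sup_h\Delta(h,u)$.  Then
\begin{equation}\label{eq7}
m(u)\ge\Delta(g,u)+m(u\cdot g)-k/2.
\end{equation}
In particular, the numbers $m(u)$ are all finite or all infinite.

Suppose they are infinite.  Let $g_0=1$ and $g_i=g_{i-1}a_ih_i$ for
$1\le i\le s$, where $h_i$ is chosen so that
$\Delta(h_i,u_i\cdot g_{i-1})\ge J+sk/2$ and $a_i$ is a link for
$(g_{i-1},h_i)$.  By \eqref{eq6}, $\Delta(g_s,u_i)\ge J$ for all $i$,
contrary to \eqref{eq5}.  So the numbers $m(u)$ are finite.  Applying
\eqref{eq7} to $g^{-1}$ and $u\cdot g$, we get $m(u\cdot g)\ge m(u)-k/2$.
Substituting this into \eqref{eq7}, we obtain $\Delta(g,u)\le k$.
\end{proof}

\begin{lemma}\label{rev3}
For any $v\in X_0^*$, every element of $\Ga$ lies within distance $C$ of
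$D_v(\Ga)$.
\end{lemma}

\begin{proof}
With $\Omega$ and $s$ as above, let $Y=D_v(\Ga)$ and
$W=\bigcup_{u\in\Omega}D_u(\Ga)$.  Then $\#(Y\cap B_n)\ge\la^n/s$.  The
images of geodesics under $D_v$ are $k$-paths with increments in $W$.  By
Lemma \ref{path5}, $\Ga=B_rWB_r$ for some $r$.  Each $D_u(\Ga)$ is a finite
union of cosets of $D_u(\Ga_u)$, and these subgroups are conjugate by
\eqref{eq3}.  So $\Ga$ is covered by finitely many cosets of conjugates of
$D_v(\Ga_v)$.  By B.\,H.\,Neumann's lemma, a group is never a finite union of
cosets of subgroups of infinite index.  Hence $D_v(\Ga_v)$ contains a normal
subgroup $N$ of finite index in $\Ga$.

Given $z\in\Ga$, let $a\in N$ be a link for $(z,z^{-1})$.  Then
$zaz^{-1}=D_v(g)$ for some $g$.  The image of a geodesic from $1$ to $g$ is a
$k$-path from $1$ to $zaz^{-1}$.  It lies in $D_v(\Ga)$ and meets $B(z,C)$.
\end{proof}

\begin{proposition}\label{rev4}
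For any $x\in X_0$ the map $D_x$ is injective on the whole group $\Ga$.
\end{proposition}

\begin{proof}
Let $S$ be the closure of $\{D_v\mid v\in X_0^*\}$ in the topology of
pointwise convergence.  It is a semigroup of maps that fix $1$ and satisfy
the inequalities of Lemma \ref{rev2}.  They also satisfy the conclusion of
Lemma \ref{rev3}, because the preimages of $B(z,C)$ under all $D_v$ lie in
the finite set $B_{|z|+C+k}$.

Since $D_x$ maps each finite set $B_r$ into itself, the sequence $D_x^{n!}$
converges to an idempotent $e\in S$.  The map $e$ fixes its image pointwise,
does not increase distances, and has $C$-dense image.  Hence
$d(e(z),z)\le2C$ for all $z$.

Suppose $D_x$ is not injective.  By \eqref{eq1}, after replacing $x$ with a
letter in its orbit we have $s|_x=1$ for some $s\ne1$; let $e$ be the
idempotent for this letter.  By \eqref{eq2}, $D_xT_s=D_{x\cdot s}$, so
$eT_s=\lim D_x^{n!-1}D_{x\cdot s}$ belongs to $S$.  Fix $n\ge1$ and put
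$t=s^n$, $f=(eT_s)^n\in S$.  Then $d(f(z),tz)\le2nC$ for all $z$.  We are
going to bound $|t|$ independently of $n$.

Take $z_1,z_2,z_3$ from Lemma \ref{path3}(ii) for $r=2nC$, and let
$y_i=f(z_i)$.  For $i\ne j$ let $\gamma_{ij}$ be the image under $f$ of a
geodesic from $z_i$ to $z_j$.  The geodesic meets $B_C$, hence so does
$\gamma_{ij}$.  Besides, $\gamma_{ij}$ is a $k$-path from $B(tz_i,r)$ to
$B(tz_j,r)$, hence it meets $B(t,C)$.  Thus for $o=1$ and for $o=t$,
$$
0\le d(y_i,o)+d(o,y_j)-d(y_i,y_j)\le k+2C.
$$
Put $\delta_i=d(y_i,1)-d(y_i,t)$.  Then $|\delta_i+\delta_j|\le k+2C$ for all
$i\ne j$, which implies that $|\delta_1|\le\frac32(k+2C)$.  If the $m$-th
point of $\gamma_{12}$ lies in $B(o,C)$, then
$d(y_1,o)-C\le m\le d(y_1,o)+C+k$.  So $\gamma_{12}$ passes between $B_C$ and
$B(t,C)$ in at most $|\delta_1|+2C+k$ steps.  We conclude that
$|s^n|=|t|\le7C+3k$ for all $n$.  Then $s$ has finite order, a contradiction.
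\end{proof}

Lemma \ref{rev1} and Proposition \ref{rev4} together give the following
statement.

\begin{theorem}\label{rev5}
The restriction of the automaton to the alphabet $X_0$ is a faithful
bi-reversible automaton on $\Ga$.
\end{theorem}

The states of a minimal automaton $A$ form a subset of $G(A)$ closed under
taking sections.  So Theorem \ref{main4} follows from Theorem \ref{rev5} and
Lemma \ref{auto2}.

\section{Free factors of automaton groups}\label{fac}

In this section we apply Theorem \ref{rev5} to free products, beginning with
an Abelian factor.

\begin{theorem}\label{fac1}
Let $P=\bZ^n$, $n\ge2$, and let $F$ be a nontrivial free group of finite
rank.  Then $\Ga=P*F$ is not an automaton group.
\end{theorem}

\begin{proof}
Otherwise $\Ga$ carries a faithful bi-reversible automaton over some alphabet
$X$, by Theorem \ref{rev5}.  The stable length $\|g\|=\lim|g^j|/j$ is
invariant under conjugation.  On $P$ it is subadditive and homogeneous, and
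it extends to a norm on $\bR^n$ because $P$ is a retract of $\Ga$.

We claim that the unit ball of this norm is a polytope.  Let $z$ be a point
of a geodesic from $1$ to $p\in P$, with $z\notin P$.  Write $z=p'u$, where
$p'\in P$ and $u$ begins with a syllable from $F$.  By Lemma \ref{path2}, the
geodesic meets $B(p',l)$ both before and after $z$, so $d(z,p')\le2l$.  Thus
the geodesic lies in the subgraph $\Theta$ of the Cayley graph spanned by
$PB_{2l}$.  The group $P$ acts freely on $\Theta$ with a finite quotient, and
we can use the standard argument for periodic graphs.  A closed path $\gamma$
of length $|\gamma|\ge1$ in $P\backslash\Theta$ has a displacement
$p_\gamma\in P$, and $\|p_\gamma\|\le|\gamma|$.  Let $\Pi$ be the convex hull
of the vectors $p_\gamma/|\gamma|$, where $|\gamma|$ does not exceed the
number of vertices of $P\backslash\Theta$.  Every closed path decomposes into
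such short ones, and displacements add up.  Hence $p\in|p|\,\Pi$ for all
$p\in P$.  Applying this to multiples of $p$, we get $p\in\|p\|\,\Pi$.  So
$\Pi$ is the unit ball.

Let $P_1=P\cap\Ga_X$.  For $x\in X$ the subgroup $D_x(P_1)$ is isomorphic to
$\bZ^n$, so by the Kurosh theorem it lies in a conjugate of $P$.  Therefore
$D_x(p)=w_x\theta_x(p)w_x^{-1}$ for $p\in P_1$, where $w_x\in\Ga$ and
$\theta_x\in\mathrm{GL}_n(\bQ)$.  Since $D_x$ preserves lengths, $\theta_x$
preserves $\Pi$.  Hence the maps $\theta_x$ generate a finite group $R$.
Choose a nontrivial $p\in P$ whose $R$-orbit lies in $P_1$.  By \eqref{eq3},
the set of all conjugates of elements of this orbit is mapped into itself by
every $D_x$.  It lies in $\Ga_X$, so it acts trivially by Lemma \ref{auto1}.
This contradicts faithfulness.
\end{proof}

Now let $G$ and $H$ be finitely generated, torsion-free, one-ended groups.
In particular, they are not cyclic and do not split as free products.
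Suppose that $\Ga=G*H$ carries a faithful bi-reversible automaton over $X$.
We use the connection between bi-reversible automata and commensurators
(see \cite{MNS} and \cite{F}).

Let $L$ be the automorphism group of the unlabeled Cayley graph of $\Ga$ with
respect to $Q$.  It is a compactly generated, totally disconnected, locally
compact group with compact open vertex stabilizers.  Identifying $g$ with
$T_g$, we regard $\Ga$ as a discrete subgroup of $L$.  The dual maps permute
$Q$, so they belong to $L$ by \eqref{eq1}.  Let $\La\subset L$ be generated
by $\Ga$ and all $D_x$, $x\in X$.

\begin{lemma}\label{fac2}
The group $\La$ commensurates $\Ga$.  No nontrivial subgroup of $\Ga$ is
normal in $\La$.
\end{lemma}

\begin{proof}
By \eqref{eq2}, $D_x\Ga_xD_x^{-1}=D_x(\Ga_x)$.  This subgroup has finite
index, since $\Ga=D_x(\Ga)$ is a finite union of its cosets.  The first
assertion follows.

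Suppose $P\subset\Ga$ is normal in $\La$.  For $g\in P$ the map
$D_xT_gD_x^{-1}$ is a translation by an element of $P$.  Evaluating at $1$,
we see that this element is $D_x(g)$.  So $D_x$ restricts to an automorphism
of $P$.  Let $m=(\#X)!$.  The set of $m$-th powers of elements of $P$ lies in
$\Ga_X$ and is invariant under all $D_x$.  By Lemma \ref{auto1} it is
trivial.  As $\Ga$ is torsion-free, $P=1$.
\end{proof}

\begin{lemma}\label{fac3}
The group $L$ acts on a tree $\cT$ with compact open edge stabilizers so that
$\Ga$ is simply transitive on edges and the stabilizers in $\Ga$ of the two
ends of an edge are conjugate to $G$ and $H$.
\end{lemma}

\begin{proof}
We use Abels' version of the Stallings theorem (\cite{A}, see also
\cite{KM}).  It says that a totally disconnected, locally compact group
acting vertex-transitively, with compact open stabilizers, on a connected
locally finite graph with more than one end splits nontrivially, as an
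amalgam or an HNN extension, over a compact open subgroup.  This applies to
$L$.  Let $\cT'$ be the Bass--Serre tree of the splitting.  It has no
vertices of valence $1$.

Edge stabilizers in $\Ga$ are finite, hence trivial.  Since $L$ is the
product of $\Ga$ and a compact subgroup, the graph $\Ga\backslash\cT'$ is
finite.  So $\Ga$ is the free product of the vertex groups and the
fundamental group of this graph.  By the Kurosh theorem, each of $G$ and $H$
is conjugate into a vertex group.  As $G$ and $H$ generate $\Ga$, all other
free factors are trivial.  Thus $\Ga\backslash\cT'$ is a tree with at most
two nontrivial vertex groups.  Its vertices of valence $1$ carry nontrivial
groups, because $\cT'$ has no such vertices.  Hence $\Ga\backslash\cT'$ is a
segment and $\Ga=\Ga_1*\Ga_2$, where $\Ga_1$ and $\Ga_2$ are the groups at
its ends and contain conjugates of $G$ and $H$, respectively.

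The retraction $\Ga\to\Ga_1$ kills $H$, so it maps $G$, and every conjugate
of $G$, onto $\Ga_1$.  Therefore $\Ga_1$ is equal to the conjugate of $G$ it
contains.  The same holds for $\Ga_2$ and $H$.  We obtain $\cT$ from $\cT'$
by erasing all vertices of valence $2$.
\end{proof}

\begin{theorem}\label{fac4}
For finitely generated, torsion-free, one-ended groups $G$ and $H$ the
following are equivalent:

(i) $G*H$ is an automaton group;

(ii) $G*H$ is bi-reversible;

(iii) $G$ and $H$ are bi-reversible.
\end{theorem}

\begin{proof}
Theorem \ref{rev5} shows that (i) implies (ii), and Theorem \ref{main6} shows
that (iii) implies (i).  Assume (ii), and let $\La$ and $\cT$ be as above.
Fix an edge $\eps$ of $\cT$.  Replacing $G$ and $H$ by conjugates, we assume
that they are the stabilizers in $\Ga$ of the ends of $\eps$.

Let $\La^+$ be the subgroup of $\La$ that preserves each of the two parts of
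the bipartite graph $\cT$.  It contains $\Ga$ and has index at most $2$, so
it is finitely generated.  Let $K$ be the stabilizer of $\eps$ in $\La^+$.
Every element of $\La^+$ is uniquely a product of an element of $\Ga$ and an
element of $K$.  For $\kappa\in K$ and $g\in\Ga$ we define $g|_\kappa\in\Ga$
and $\kappa\cdot g\in K$ by
$$
\kappa g=g|_\kappa\,(\kappa\cdot g).
$$
This gives a right action of $\Ga$ on $K$ that satisfies \eqref{eq1}.  The
orbit of $\kappa$ is in bijection with the set of cosets $\Ga\kappa g$, which
is finite by Lemma \ref{fac2}.  So there is a nonempty finite invariant set
$Z\subset K$ that generates $\La^+$ together with $\Ga$.  We have obtained a
new automaton on $\Ga$, over the alphabet $Z$.

Since $\kappa(g\eps)=g|_\kappa\,\eps$, its dual maps are the permutations
induced by elements of $Z$ on the edges of $\cT$.  Each $g$ has finitely many
sections, as $K$ lies in a compact subgroup of $L$ and edge stabilizers are
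open.  As $K$ fixes both ends of $\eps$, the dual maps permute $G$ and
permute $H$.  Hence the new automaton restricts to bi-reversible automata on
$G$ and on $H$.  It remains to show that the kernel $N$ of the action of
$\Ga$ on $Z^*$ is trivial.

For $g\in N$ and $\kappa\in Z$ we have $\kappa g\kappa^{-1}=g|_\kappa\in N$.
Dual orbits are finite, so $\kappa N\kappa^{-1}=N$.  Thus $N$ is normal in
$\La^+$.  Choose $\tau$ with $\La=\La^+\cup\tau\La^+$.  The subgroup
$N\cap\tau N\tau^{-1}$ is normal in $\La$, so it is trivial by Lemma
\ref{fac2}.  On the other hand, $\Ga\cap\tau N\tau^{-1}$ is normal in $\Ga$
and has finite index in the torsion-free group $\tau N\tau^{-1}$.  If $N$
were nontrivial, Lemma \ref{path1} would give $N\cap\tau N\tau^{-1}\ne1$.
\end{proof}

\section{A free product that is not self-similar}\label{nil}

Without the finite type assumption the word metric is of no use.  Instead we
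construct a group whose self-similarity cannot do without non-injective dual
maps.  We rely on the Malcev correspondence between finitely generated
torsion-free nilpotent groups and rational nilpotent Lie algebras.

Let $\fm$ be the rational Lie algebra with basis $e_1,\dots,e_5$ and brackets
$$
[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4,\qquad[e_1,e_4]=[e_2,e_3]=e_5,
$$
all other brackets $[e_i,e_j]$, $i<j$, being zero.  It is graded, with $e_j$
of degree $j$.  The elements $a=\exp e_1$ and $b=\exp e_2$ generate a lattice
$M$ in the corresponding simply connected real Lie group.

We number the factors of $M^3$ by $i\in\bZ/3\bZ$ and denote the projections
by $\pi_i$.  Define $g_i\in M^3$ by $\pi_i(g_i)=a$, $\pi_{i-1}(g_i)=b$, and
$\pi_{i+1}(g_i)=1$.  Let $G$ be the group generated by the three elements
$g_i$.  It is nilpotent and torsion-free.

The next proof combines the usual automaton of an expanding endomorphism (see
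\cite{N}, \cite{BK}) with the use of several virtual endomorphisms, as in
\cite{DSS}.

\begin{proposition}\label{nil1}
The group $G$ is an automaton group.
\end{proposition}

\begin{proof}
Give the Lie group the left-invariant Riemannian metric in which the $e_j$
are orthonormal, and let $\ell(u)$ be the distance from $1$ to $u$.  The
automorphism $\sigma$ given by $e_j\mapsto2^je_j$ sends $a$ to $a^2$ and $b$
to $b^4$.  So $\sigma(M)$ is a subgroup of finite index in $M$.  Let $X\ni1$
be a set of representatives of its right cosets.  The equation
$xu=\sigma(u|_x)(x\cdot u)$ defines an automaton on $M$ over $X$.  Choose $R$
so that $\ell\le R$ on $X\cup\{a,b\}$.  As $\sigma^{-1}$ contracts distances
at least by half, $\ell(u|_x)\le\ell(u)/2+R$.  If $u$ acts trivially on
$X^*$, then $\sigma^{-n}(u)\in M$ for all $n$, so $u=1$ by discreteness.
Thus this automaton is faithful.

Let $\mu$ and $\nu$ be the endomorphisms of $\fm$ such that $\mu(e_2)=e_1$,
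$\nu(e_1)=e_2$, and all other basis vectors go to $0$.  They induce
endomorphisms of $M$ that do not increase $\ell$.  Define $\iota_i:M\to M^3$
by $\pi_i\iota_i=\mathrm{id}$, $\pi_{i+1}\iota_i=\mu$, and
$\pi_{i-1}\iota_i=\nu$.  Then $\iota_i(a)=g_i$ and $\iota_i(b)=g_{i+1}$, so
$\iota_i(M)\subset G$.  The formulas
$$
(x,i)\cdot g=(x\cdot\pi_i(g),i),\qquad g|_{(x,i)}=\iota_i(\pi_i(g)|_x)
$$
define an automaton on $G$ over $X\times\bZ/3\bZ$.  It is faithful since $g$
acts on $(X\times\{i\})^*$ as $\pi_i(g)$ acts on $X^*$.  The elements
$g\in G$ with $\ell(\pi_i(g))\le2R$ for all $i$ form a finite generating set
closed under taking sections.
\end{proof}

The Lie algebra $\fg\subset\fm^3$ of $G$ is generated by the elements
$\xi_i=e_1^{(i)}+e_2^{(i-1)}$, where the superscript indicates the factor.
Since $[\xi_i,\xi_{i+1}]=e_3^{(i)}$, the twelve elements
$\xi_i,e_3^{(i)},e_4^{(i)},e_5^{(i)}$ form a basis of $\fg$.  As $\fg$
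projects onto each factor, its center $\fz$ is spanned by the three elements
$e_5^{(i)}$.

\begin{lemma}\label{nil2}
The group $\Aut(\fg)$ acts on $\fz$ through a finite group.
\end{lemma}

\begin{proof}
Let $\fg=\fg_1\supset\fg_2\supset\dots\supset\fg_5=0$ be the lower central
series.  The map $\fg_2/\fg_3\to\fg_3/\fg_4$ induced by
$\ad(\sum t_i\xi_i)$ sends $e_3^{(i)}$ to $t_ie_4^{(i)}$.  It has rank $1$
if and only if exactly one $t_i$ is nonzero.  Hence every automorphism
permutes the three lines in $\fg/\fg_2$ spanned by the $\xi_i$.  It suffices
to show that an automorphism $\theta$ with
$\theta(\xi_i)\in\la_i\xi_i+\fg_2$ for all $i$ is trivial on $\fz$.

We have
$$
e_5^{(i)}=(\ad\xi_i)^3\xi_{i+1}=[\xi_{i+1},[\xi_i,\xi_{i+1}]].
$$
The first expression gives $\theta(e_5^{(i)})=\la_i^3\la_{i+1}e_5^{(i)}$.
The $i$-th components of $\theta(\xi_i)$ and $\theta(\xi_{i+1})$ are
$\la_ie_1$ and $\la_{i+1}e_2$ up to terms of degree at least $3$.  Since
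$\fm$ has no terms of degree above $5$, the second expression shows that the
$i$-th component of $\theta(e_5^{(i)})$ is $\la_i\la_{i+1}^2e_5$.  Therefore
$\la_{i+1}=\la_i^2$ for all $i$, and $\la_i=\la_i^8$.  As $\la_i$ is a
nonzero rational number, $\la_i=1$.
\end{proof}

The relations in the last proof are words that vanish when any one variable
is erased.  Such words were brought into the study of automaton groups by
D'Angeli and Rodaro \cite{DR}, who call them fragile.

\begin{theorem}\label{nil3}
The group $\Ga=G*\bZ$ is not self-similar.
\end{theorem}

\begin{proof}
Consider any automaton on $\Ga$ over a finite alphabet $X$, and let
$G_1=G\cap\Ga_X$.  If the homomorphism $D_x:G_1\to\Ga$ is injective, then by
the Kurosh theorem its image lies in a conjugate of $G$.  In this case
$D_x(g)=w_x\theta_x(g)w_x^{-1}$ for $g\in G_1$, where $\theta_x:G_1\to G$ is
injective and hence is induced by an automorphism of $\fg$.  If $D_x$ is not
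injective on $G_1$, then its kernel contains a nontrivial element of the
center $G_1\cap\exp\fz$, as $G_1$ is nilpotent.

Take one such element for each letter of the second kind, add one more
nontrivial element of $\exp\fz$, and form the union of their
$\Aut(\fg)$-orbits.  It is finite by Lemma \ref{nil2}.  Raising all its
elements to a suitable power, we get a nonempty finite set
$E\subset G_1\setminus\{1\}$ with the following property.  Each $D_x$ either
maps $E$ onto a conjugate of $E$ or sends some element of $E$ to $1$.  By
\eqref{eq3}, every conjugate of $E$ has the same property.

Let $r=\#E$.  We call a sequence $y_1,\dots,y_{2r}$ {\em admissible\/} if its
odd-numbered terms enumerate a conjugate of $E$ and its even-numbered terms
also enumerate a conjugate of $E$.  Put $w_1=y_1$ and $w_j=[y_j,w_{j-1}]$.
Let $W\subset\Ga_X$ consist of $1$ and the elements $w_{2r}$ of all
admissible sequences.  A map $D_x$ is a homomorphism on $\Ga_X$, and it takes
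an admissible sequence either to an admissible sequence or to one with a
trivial term.  In the latter case $D_x(w_{2r})=1$.  Hence $D_x(W)\subset W$
for all $x$.  By Lemma \ref{auto1}, $W$ acts trivially on $X^*$.

Finally, we check that $W\ne\{1\}$.  Let $t$ generate the factor $\bZ$.  The
subgroups $G$ and $tGt^{-1}$ generate their free product.  Take an admissible
sequence built from $E$ and $tEt^{-1}$.  We show by induction that $w_j$ does
not lie in the factor of this free product opposite to the one containing
$y_j$; in particular, $w_j\ne1$.  This is clear for $j=1$.  If it holds for
$j-1$, then $w_{j-1}$ is outside the factor containing $y_j$.  So these
elements do not commute and $w_j\ne1$.  The retraction onto the opposite
factor kills $y_j$ and hence $w_j$, so $w_j$ does not lie in that factor.
Thus $w_{2r}\ne1$, and the automaton is not faithful.
\end{proof}

\end{document}
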